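# Sharp thresholds for stochastic equations with measurable diffusion and drift in weak $L^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved weak existence for Itô equations with measurable uniformly elliptic diffusion and drift in $L^d$. Later work admits small drifts in weak $L^d$ and in Morrey classes. We find the exact weak-$L^d$ threshold for existence, in every dimension and for all ellipticity constants. We also find the exact threshold for the Aleksandrov estimate, and its critical integrability exponent as a function of the size of the drift. For drift in $L^d$ this exponent equals the drift-free one.

## 1. Introduction

Let $d\ge2$ and $0<\lambda\le\Lambda$. Throughout, $a$ is a Borel symmetric matrix field with $\lambda I\le a\le\Lambda I$, and $b$ is a Borel vector field. We study
$$dX_t=\sqrt{2a(X_t)}\,dw_t+b(X_t)\,dt,\qquad X_0=x,\tag{1.1}$$
and the operator $L=a^{ij}D_{ij}+b^iD_i$. As usual, a weak solution must satisfy $\int_0^T|b(X_t)|dt<\infty$ a.s. for all $T$. The related analytic question is the Aleksandrov estimate
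$$\sup_Du\le\sup_{\partial D}u+N(\operatorname{diam}D)^{2-d/p}\|(Lu)_-\|_{L^p(D)}\tag{1.2}$$
for bounded domains $D$ and $u\in W^{2,p}_{\rm loc}(D)\cap C(\bar D)$.

Put $\omega=|B_1|$, $\sigma=|\partial B_1|$, $d'=d/(d-1)$, and
$$\|b\|_{d,\infty}=\sup_{t>0}t\,\big(|\{|b|>t\}|/\omega\big)^{1/d}.$$
The Hardy drift $-\kappa x/|x|^2$ has norm $\kappa$. Let $p_0=p_0(d,\Lambda/\lambda)$ be the infimum of the $p$ for which (1.2) holds with $b=0$, uniformly in $a$.

### Known results

* Krylov [13, Theorems 1.1 and 1.5] proved existence and stability for $b\in L^d$. He proved occupation estimates and (1.2) for $p$ above an unspecified number less than $d$, which depends on $\|b\|_d$. Jung and Woo [10] gave an analytic proof of (1.2).
* For measurable $a$, the most general critical drifts treated so far have a sufficiently small Morrey norm; see Dong and Krylov [6] and Krylov [14, 15]. This covers $\|b\|_{d,\infty}\le\varepsilon$ for an unspecified $\varepsilon$.
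* For $a=I$ and $d\ge3$, Kinzebulatov and Semenov [11] proved existence for form-bounded drifts with form-bound less than $4$. In weak $L^d$ this gives $\|b\|_{d,\infty}<d-2$. For divergence-form operators, bounds with weak-$L^d$ drift go back to the symmetrization method of [1], which does not apply to $L$.
* Fabes and Stroock [7] showed $p_0<d$, and the Laplacian shows $p_0\ge d/2$. The value of $p_0$ was found by Astala, Iwaniec and Martin [2] for $d=2$, and by Chen, Trudinger and Wang [5, Theorem 1.2] for $d\ge3$; see also [9]. The authors of [5] note that their estimate extends to the subcritical class $b\in L^{2p}$. Our proofs use only $d/2\le p_0<d$.

### New results

For $\vartheta\in[0,1]$ let $\mathsf m_r(\vartheta)=(\vartheta\lambda^{-r}+(1-\vartheta)\Lambda^{-r})^{1/r}$. Define
$$\alpha(\kappa)=\min_{0\le\vartheta\le1}\big[(d-1)\lambda\,\mathsf m_1(\vartheta)-\kappa\,\mathsf m_{d'}(\vartheta)\big],\qquad p(\kappa)=\max\Big\{p_0,\frac d{1+\alpha(\kappa)}\Big\}.$$
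The function $\alpha$ is continuous and strictly decreasing, and $\alpha(\kappa)>-1$ for $\kappa<d\lambda$ (Lemma 2.1). Its zero is
$$\kappa_*=(d-1)\lambda\min_\vartheta\frac{\mathsf m_1(\vartheta)}{\mathsf m_{d'}(\vartheta)}=d\lambda\,\frac{\big((d-1)(K^{d'}-K)\big)^{1/d}(K-1)^{1/d'}}{K^{d'}-1},\qquad K=\frac\Lambda\lambda ,$$
with $\kappa_*=(d-1)\lambda$ when $K=1$. In the plane, $\kappa_*=2\lambda\sqrt{\lambda\Lambda}/(\lambda+\Lambda)$. We have $p(\kappa)<d$ exactly when $\kappa<\kappa_*$. The example in Section 8 with $\kappa=0$ shows that $p(0)=p_0$.

Our main conclusion is:

> Equation (1.1) has a weak solution for all $a$, all $x$ and all $b$ with $\|b\|_{d,\infty}\le\kappa$ **if and only if** $\kappa<\kappa_*$.

For $a=I$ the threshold is $d-1$. For $\Lambda>\lambda$ it is strictly below the value $(d-1)\lambda$ suggested by the Hardy drift.

We work with a larger class that also contains the drifts of [13] and [6]. Let $\mathcal B(\kappa,H)$ consist of the functions $\mathfrak b\ge0$ with
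$$\int_{\mathbb R^d}\big[(\mathfrak b\wedge t)^d-(\mathfrak b\wedge r)^d\big]dx\le\sigma\kappa^d\log(t/r)+H\qquad(0<r<t).\tag{1.3}$$
If $\|\mathfrak b\|_{d,\infty}\le\kappa$, then $\mathfrak b\in\mathcal B(\kappa,0)$. If $\mathfrak b\in L^d$, then $\mathfrak b\in\mathcal B(0,\|\mathfrak b\|_d^d)$.

Let $d_0\in(d/2,d)$ be the constant of [6], recalled in Section 2, and fix $q_0\in(d_0,d)$. Define the Morrey norms
$$\langle f\rangle_\nu=\sup_{y,\rho}\Big(\rho^{q_0-d}\int_{B_\rho(y)}|f|^{q_0/\nu}dx\Big)^{\nu/q_0},\qquad0<\nu\le q_0 .$$
Our hypothesis is
$$|b|\le\mathfrak b+\mathfrak c,\qquad\mathfrak b\in\mathcal B(\kappa,H),\qquad\mathfrak c\ge0,\quad\langle\mathfrak c\rangle_1\le\varepsilon.\tag{H}$$
In Theorems 1 and 2, the constants depend only on $d,\lambda,\Lambda,q_0,\kappa,H,p$ unless stated otherwise. Test functions $f$ are Borel and nonnegative, and $p<\infty$.

**Theorem 1.** *Let $0\le\kappa<\kappa_*$ and $p>p(\kappa)$. There are $\varepsilon>0$ and $\nu>1$ with the following properties.*

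*(i) Suppose that, for some $\rho_0>0$, the field $b1_B$ satisfies (H) for every ball $B$ of radius $\rho_0$. Then for every $x$ equation (1.1) has a weak solution with*
$$\mathbb E\int_0^\infty e^{-t}f(X_t)dt\le N\|f\|_p,\qquad\mathbb E\int_0^\infty e^{-t}|b(X_t)|^\nu dt\le N,\tag{1.4}$$
*where $N$ also depends on $\rho_0$. If in addition $b\in L^d$, every solution satisfies (1.4).*

*(ii) Let $(a_k,b_k)\to(a,b)$ locally in measure and $x_k\to x$. Let $X^k$ be corresponding solutions satisfying (1.4) with a common $N$. Then their laws are tight, and every limit point is the law of a solution of (1.1) satisfying (1.4).*

Part (i) applies whenever $\limsup_{t\to\infty}t^d|\{|b|>t\}|<\omega\kappa_*^d$. Take $\mathfrak b=(|b|-M)_+$ and $\mathfrak c=M1_B$, with $M$ large and then $\rho_0$ small.

An *Itô process dominated by $g$* is a process $X_t=x+M_t+\int_0^tb_r\,dr$, where $M$ is a stochastic integral, $d\langle M\rangle_t=2a_t\,dt$, $\lambda I\le a_t\le\Lambda I$, and $|b_t|\le g(X_t)$.

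**Theorem 2.** *Let $0\le\kappa<d\lambda$ and $p>p(\kappa)$. There are $\varepsilon>0$ and $N$ with the following properties.*

*(i) Estimate (1.2) holds whenever $b$ satisfies (H).*

*(ii) Let $B$ be a ball of radius $R$, and let $X$ be an Itô process dominated by $g\in L^d$, where $g1_B$ satisfies (H). If $\tau_B$ is the exit time from $B$, then $\mathbb E\int_0^{\tau_B}f(X_t)dt\le NR^{2-d/p}\|f\|_p$.*

In particular, the exponent in [13, Theorem 1.5] can be replaced by $p_0$.

**Corollary 3.** *Let $p>p_0$, and let $X$ be an Itô process dominated by $g\in L^d$. There are $N,c>0$, depending only on $d,\lambda,\Lambda,p,\|g\|_d$, such that*
$$\mathbb E\int_0^\infty e^{-\mu t+c\sqrt\mu|X_t-x|}f(X_t)dt\le N\mu^{d/(2p)-1}\|f\|_p\qquad(\mu>0).$$

**Theorem 4 (sharpness).**

*(i) There are $a$ and $b$ with $\|b\|_{d,\infty}\le\kappa_*$ for which (1.1) has no weak solution starting at $0$.*

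*(ii) If $\kappa<d\lambda$ and $1\le p<p(\kappa)$, then (1.2) does not hold uniformly in the class $\|b\|_{d,\infty}\le\kappa$.*

*(iii) For $\kappa=d\lambda$, even the maximum principle fails in this class.*

We consider only time-independent drift bounds. We make no claim about uniqueness or about the endpoint $p=p_0$.

### Method

Aleksandrov's argument needs $\int|b|^d<\infty$. In Section 3 we prove a sharp version of it on annuli, where this integral may grow logarithmically. The very large values of $b$ still contribute an uncontrolled amount, and Section 4 removes them with a barrier. Section 5 combines the two into a sharp bound on escape probabilities, and Section 6 deduces the occupation estimates.

The use of the mean width of level sets is borrowed from symmetrization for Hessian equations [16]. The counting of excursions follows [7, 13], and the final iteration is in the spirit of [4].

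## 2. Preliminaries

Let $\mathcal M^+(Q)$ and $\mathcal M^-(Q)$ be the maximum and minimum of $\operatorname{tr}(aQ)$ over $\lambda I\le a\le\Lambda I$. We write $[v]_\beta$ for the Hölder seminorm. *Rescaling* replaces $b$ by $\rho b(y+\rho\,\cdot)$ and preserves (H). Since $p(\kappa)$ is continuous, we may assume $\kappa>0$ in Sections 2–7. We write $\alpha=\alpha(\kappa)$.

### Two known facts

Consider the problem
$$\mathcal M^+(D^2v)+g|Dv|=-f\ \text{ in }D,\qquad v=\varphi\ \text{ on }\partial D,\tag{2.1}$$
where $D$ is a ball or an annulus, $f$ and $g\ge0$ are bounded, and $\varphi$ is smooth.

**(F1)** ([17]; see [3] for interior regularity.) Problem (2.1) has a unique solution in $\bigcap_{r<\infty}W^{2,r}(D)$. It belongs to $C^2(D)$ if $f$ and $g$ are Lipschitz. For all finite $r$ above some number less than $d$,
$$\|v\|_{W^{2,r}}\le N(D,r)\big(\sup|v|+\|\varphi\|_{W^{2,r}}+\|\mathcal M^+(D^2v)\|_r\big).$$

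Take $r<d$ close to $d$ and use $\|gDv\|_r\le m\|Dv\|_r+\|(g-m)_+\|_d\|Dv\|_{rd/(d-r)}$. The Sobolev and interpolation inequalities then give, for each $t<\infty$, a number $\epsilon_1(D,t)>0$, independent of $m$, such that
$$\|(g-m)_+\|_{L^d(D)}\le\epsilon_1\ \Longrightarrow\ \|Dv\|_{L^t(D)}\le N(D,t,\varphi,m)(1+\sup|v|+\sup|f|).\tag{2.2}$$

**(F2)** ([6, Theorem 2.3] and Morrey's embedding.) There is $d_0=d_0(d,\Lambda/\lambda)\in(d/2,d)$ with the following property. Let $1<\nu<q_0/d_0$, $D=B_2$ and $\varphi=0$, and let $f,g$ vanish outside $B_1$. If $\langle g\rangle_1$ is small enough, depending on $d,\lambda,\Lambda,q_0,\nu$, then
$$\sup_{B_1}|v|+[v]_{2-\nu;B_1}\le N\langle f\rangle_\nu .$$

### Exponents and elementary inequalities

Fix $\beta<1$ close to $1$, and then $s>0$ small. Put
$$\nu_0=2-\beta,\qquad\gamma=\beta-s,\qquad q=d-s.$$
We choose $\beta$ and $s$ so that
$$1-\gamma<\min\Big\{\frac12,\frac{(d-1)\lambda}\Lambda,\frac{q_0}{d_0}-1\Big\},\quad q>\max\Big\{q_0,\frac d{\nu_0}\Big\},\quad20s<1-\beta,\quad q_0(1-\gamma)<d(1-\beta).\tag{2.3}$$

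We will often use the following consequences of Hölder's inequality:
$$\langle fg\rangle_{\nu+\nu'}\le\langle f\rangle_\nu\langle g\rangle_{\nu'},\qquad\langle f\rangle_\nu\le N\|f\|_{d/\nu},\qquad\langle f1_{B_1}\rangle_{\nu'}\le N\langle f\rangle_\nu\ \text{ if }\nu\le\nu'.$$

Let $\mathfrak b\in\mathcal B(\kappa,H)$. Every smaller nonnegative function is in the same class. Taking $r=t/2$ in (1.3) gives $\|\mathfrak b\|_{d,\infty}\le N$, and hence
$$\int_{\{\mathfrak b>t\}}\mathfrak b^q\,dx\le Nt^{-s},\qquad\langle\mathfrak b\rangle_1\le N.\tag{2.4}$$
Taking $r=1/\rho$ gives
$$\int_{B_\rho}(\mathfrak b\wedge M)^d\,dx\le\sigma\kappa^d\log(M\rho)+H+\omega\qquad(M\rho\ge1).\tag{2.5}$$

Define $I_\rho(\eta)=\{y:\int_{B_\rho(y)}\mathfrak b^q>\eta^q\rho^s\}$. Then, uniformly in $\rho$,
$$I_\rho(\eta)\ \text{ is covered by }N(\eta)\text{ balls of radius }2\rho.\tag{2.6}$$
Indeed, choose $t$ with $\omega(t\rho)^q=\eta^q/2$. Each ball $B_\rho(y)$ with $y\in I_\rho(\eta)$ carries at least $\eta^q\rho^s/2$ of the integral in (2.4), which is at most $N(\eta)\rho^s$. So a maximal disjoint family of such balls has at most $N(\eta)$ members.

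**Lemma 2.1.** *Let $0<\kappa<d\lambda$. Then $\alpha>-1$. There are $A>0$ and $C\ge0$ with $C-A\kappa^d=\alpha$ and*
$$\xi\big(g-(d-1)\lambda k\big)\le Ag^dk^{1-d}-Ck\qquad\text{for }g\ge0,\ k>0,\ \xi\in\{1/\lambda,1/\Lambda\}.\tag{2.7}$$

*Proof.* For $y>0$ put
$$A(y)=y^{1-d}/d,\qquad C(y,\vartheta)=(d-1)\big(\lambda\mathsf m_1(\vartheta)-y\,\mathsf m_{d'}(\vartheta)^{d'}/d\big).$$
Young's inequality gives $\xi g\le\frac1dg^d(yk)^{1-d}+\frac{d-1}d\xi^{d'}yk$. So (2.7) holds with $A(y)$ and $C(y)=\min_\vartheta C(y,\vartheta)$.

The function $\Phi(y,\vartheta)=C(y,\vartheta)-A(y)\kappa^d$ is concave in $y$ and affine in $\vartheta$. Its maximum in $y$ is attained at $y=\kappa\mathsf m_{d'}^{-1/(d-1)}$ and equals $(d-1)\lambda\mathsf m_1-\kappa\mathsf m_{d'}$. By the minimax theorem,
$$\sup_{y>0}\,[C(y)-A(y)\kappa^d]=\alpha .$$

Let $y_0=d\lambda^{d'}$. Then $C(y_0,1)=0\le C(y_0,0)$, so $C(y)\ge0$ for $y\le y_0$. Since $\kappa<d\lambda$, the function $\Phi(\cdot,1)$ decreases on $[y_0,\infty)$. The supremum is therefore attained in $(0,y_0]$. It is at least $-A(y_0)\kappa^d=-(\kappa/(d\lambda))^d>-1$. ∎

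## 3. A sharp estimate on annuli

**Lemma 3.1.** *For each $\chi>(1-\alpha)_+$ there is $c_1>0$ with the following property. Let $R>2$, $\ell\ge0$ and $D=\{1<|x|<R\}$. Let $g\ge0$ be bounded, with*
$$\int_{1<|x|<\rho}g^d\,dx\le\sigma\kappa^d(\log\rho+\ell)\qquad(1<\rho\le R).\tag{3.1}$$
*Let $u\in C^2(D)\cap C(\bar D)$ solve $\mathcal M^-(D^2u)=g|Du|$, with $u=0$ on $\partial B_1$ and $u=1$ on $\partial B_R$. Then there is a unit vector $\theta$ such that*
$$u\ge c_1e^{-A\kappa^d\ell}R^{-\chi}\quad\text{on }D\cap\{x\cdot\theta\ge2\}.$$

*Proof.* For $|\theta|=1$ and $1\le r\le R$ put
$$v_\theta(r)=\min\{u(x):x\in\bar D,\ x\cdot\theta\ge r\}.$$
We must bound $u_*=\max_\theta v_\theta(2)$ from below.

*Step 1: a differential inequality.* The function $u$ solves a linear uniformly elliptic equation with bounded coefficients, so $0<u<1$ in $D$. Let $1<r<R$. By the strong maximum principle, every minimizer $x$ lies in $D\cap\{x\cdot\theta=r\}$. By Hopf's lemma, $Du(x)$ is a positive multiple of $\theta$. Thus $v_\theta$ is an increasing homeomorphism of $[1,R]$ onto $[0,1]$. Choose a minimizer $x=x(r,\theta)$ in a Borel way.

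For small $|\tau|$ we have $v_\theta(r+\tau)\le u(x+\tau\theta)$, with equality at $\tau=0$. Hence $v_\theta$ is locally semiconcave, and $v_\theta'(r)=|Du(x)|$ wherever the derivative exists. This derivative is locally bounded away from $0$, and the singular part of $v_\theta''$ is nonpositive. So, at differentiability points $r_0\le r_1$,
$$\log v_\theta'(r_1)-\log v_\theta'(r_0)\le\int_{r_0}^{r_1}\frac{v_\theta''}{v_\theta'}\,dr,\tag{3.2}$$
where $v_\theta''$ now denotes the a.e. second derivative.

We have $u(y)\ge v_\theta(y\cdot\theta)$ near $x$, with equality at $x$. For a.e. $r$ this gives $D^2u(x)=v_\theta''\,\theta\otimes\theta+Q$ with $Q\ge0$. Put
$$k=k(r,\theta)=\frac{\big(\det D^2u(x)|_{\theta^\perp}\big)^{1/(d-1)}}{|Du(x)|}.$$
Superadditivity of $\mathcal M^-$ and the arithmetic–geometric mean inequality give
$$g(x)v_\theta'\ge\min\{\lambda v_\theta'',\Lambda v_\theta''\}+(d-1)\lambda kv_\theta'.$$
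By (2.7), wherever $k>0$,
$$v_\theta''/v_\theta'\le Ag(x)^dk^{1-d}-Ck.\tag{3.3}$$

*Step 2: change of variables.* Let $n=Du/|Du|$. On $\{Du\ne0\}$ the map $x\mapsto(x\cdot n,n)$ is $C^1$, and it sends $x(r,\theta)$ to $(r,\theta)$. Its differential is $(n\cdot dx+x\cdot dn,\,dn)$, so its Jacobian at $x(r,\theta)$ is $k^{d-1}$.

Let $h_\theta=v_\theta^{-1}$. By the area formula, $k>0$ for a.e. $(r,\theta)$, and for Borel $F\ge0$,
$$\int_{S^{d-1}}\int_1^{h_\theta(t)}F(x(r,\theta))\,k^{1-d}\,dr\,d\theta\le\int_{\{u\le t\}}F\,dx.\tag{3.4}$$

*Step 3: a lower bound for the curvature.* The function $\theta\mapsto h_\theta(t)$ is the support function of $\{u\le t\}$. Put
$$\rho(t)=\max\{|x|:u(x)\le t\},\qquad W(t)=\frac1\sigma\int_{S^{d-1}}h_\theta(t)\,d\theta.$$
The function $W$ is continuous and strictly increasing, $W(0)=1$, and $W(t)\ge c\rho(t)$. Urysohn's inequality, applied to the convex hull, gives $|\{u\le t\}|\le\omega W(t)^d$.

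Fix $t<1$. Let $\Sigma=\{(r,\theta):2\le r\le h_\theta(t)\}$ and $z=W(u(x(r,\theta)))$. For $1\le y\le W(t)$, the set $\Sigma\cap\{z\le y\}$ has measure
$$\int_{S^{d-1}}\big(h_\theta(W^{-1}(y))-2\big)_+d\theta\ge\sigma(y-2).$$
Also $|\{W(u)\le y\}|\le\omega y^d$. The layer-cake formula and (3.4) therefore give
$$\int_\Sigma z^{-1}\ge\sigma(\log W(t)-2),\qquad\int_\Sigma z^{-d}k^{1-d}\le\sigma\log W(t)+\omega .$$
Since $z^{-1}\le\frac{d-1}dk+\frac1dz^{-d}k^{1-d}$, we obtain
$$\int_\Sigma k\,dr\,d\theta\ge\sigma\log\rho(t)-N.\tag{3.5}$$

*Step 4: conclusion.* Let $u_*\le t<1/2$, so that $h_\theta(t)\ge2$ for every $\theta$. There are differentiability points $r_0\in(1,2)$ and $r_1\in(h_\theta(t),h_\theta(2t))$ with
$$v_\theta'(r_0)\le u_*,\qquad v_\theta'(r_1)\ge t/\rho(2t).$$
By (3.2) and (3.3), for a.e. $\theta$,
$$\log\frac t{u_*\rho(2t)}\le A\int_1^{h_\theta(2t)}g^dk^{1-d}\,dr-C\int_2^{h_\theta(t)}k\,dr.$$
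Average over $\theta$, and use (3.1), (3.4), (3.5) and $C-A\kappa^d=\alpha$. This gives
$$t\le Nu_*e^{A\kappa^d\ell}\rho(2t)^{1-\alpha}\big(\rho(2t)/\rho(t)\big)^C.\tag{3.6}$$

Fix an integer $j\ge1$ with $C/j\le\chi-(1-\alpha)_+$. If $u_*\ge2^{-j-1}$, we are done. Otherwise, since $1\le\rho(\cdot)\le R$, some $t\in\{2^{-2},\dots,2^{-j-1}\}$ has $\rho(2t)/\rho(t)\le R^{1/j}$. Apply (3.6) with this $t$. ∎

## 4. Removing a concentrated drift

In the next lemma the part $h$ of the drift is small only in the supercritical norm $L^q$. It may be arbitrarily strong at small scales.

**Lemma 4.1.** *There is $\eta_0\in(0,1)$ with the following property. Let $D\subset B_1$ be open, and let $|b|\le g+h$ in $D$. Here $g,h\ge0$ are bounded, vanish outside $B_1$, and satisfy $\langle g\rangle_1\le\eta_0$ and $\|h\|_q\le\eta_0$.*

*Call a ball $B_\rho(y)$ heavy if $\int_{B_\rho(y)}h^q\ge\eta_0^q\rho^s$. Let $\Omega$ be the union of the balls $B_{4\rho}(y)$ over all heavy $B_\rho(y)$. Then $|\Omega|\le N\|h\|_q$.*

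*Moreover, let $u,v\in W^{2,d}_{\rm loc}(D)\cap C(\bar D)$, and let $F\ge0$ be bounded and vanish outside $D$. If*
$$Lu\ge0\ \text{ a.e. in }D\cap\Omega,\qquad L(u+v)\ge-F\ \text{ a.e. in }D,$$
*and $[v]_\beta<\infty$, then*
$$\sup_D(u+v)\le\sup_{\partial D}(u+v)+N\langle F\rangle_{\nu_0}+N\|h\|_q[v]_\beta .$$
*The constants do not depend on $\sup g$ or $\sup h$.*

*Proof.* Let $\mu=(h/\eta_0)^q\,dx$. Its total mass $m$ satisfies $m\le\|h\|_q/\eta_0\le1$. Disjoint heavy balls satisfy $\sum\rho_i^d\le\sum\rho_i^s\le m$, so Vitali's lemma gives $|\Omega|\le Nm$.

Let $Z$ be the set of centres of heavy balls. It is closed, because $h$ is bounded and so heavy radii are bounded below. Put $g'=(g+h)1_{Z^c}$. A ball of radius $\rho$ that meets $Z^c$ has $\mu$-measure at most $(2\rho)^s$. Since $q>q_0$, this gives $\langle g'\rangle_1\le N\eta_0$. The operator
$$P[z]=\mathcal M^+(D^2z)+g'|Dz|$$
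is sublinear, and $Lz\le P[z]$ on $D\setminus Z$.

*Step 1: a potential with a peak near each point of $Z$.* Let
$$U(x)=-\int|x-y|^\gamma\,\mu(dy).$$
By (2.3), $\mathcal M^+(D^2(-|x|^\gamma))=\gamma|x|^{\gamma-2}(\Lambda(1-\gamma)-(d-1)\lambda)\le0$. Hence $\mathcal M^+(D^2U)\le0$. Also
$$\sup_{B_1}|U|\le Nm,\qquad\langle DU\rangle_{1-\gamma}\le Nm,\qquad\langle1_{Z^c}DU\rangle_{1-\beta}\le N.\tag{4.1}$$
The first bound is clear, and the second follows from Minkowski's inequality.

For the third, it suffices to consider balls $B_\rho(x)$ with $x\notin Z$, so that $\mu(B_R(x))\le R^s$ for all $R$. The part of $\mu$ outside $B_{2\rho}(x)$ contributes at most $N\rho^{\beta-1}$ to $|DU|$ on $B_\rho(x)$. Let $r=q_0/(1-\beta)$, so that $r(1-\gamma)<d$. By Minkowski's inequality, the remaining part contributes at most $N\rho^{\beta-1+d/r}$ in $L^r(B_\rho(x))$. This proves (4.1).

For $x\in Z$ let $\rho=\rho(x)$ be the largest heavy radius at $x$. Then $\mu(B_\rho(x))=\rho^s$, and $\mu(B_R(x))\le R^s$ for $R\ge\rho$. Therefore
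$$\int_{|y-x|\ge\rho}|x-y|^{\gamma-1}\mu(dy)\le(1-\gamma)\int_\rho^\infty R^{\gamma-2}(R^s-\rho^s)\,dR=\frac s{1-\beta}\rho^{\beta-1}.$$
Let $|x'-x|=4\rho$. The difference $|x'-y|^\gamma-|x-y|^\gamma$ is at least $(3^\gamma-1)\rho^\gamma$ for $y\in B_\rho(x)$. For all other $y$ it is at least $-4\rho|x-y|^{\gamma-1}$. Hence
$$U(x)-U(x')\ge\Big(3^\gamma-1-\frac{4s}{1-\beta}\Big)\rho^\beta\ge\frac12\rho^\beta .$$

*Step 2: correcting the potential.* Solve $P[z_1]=-g'|DU|$ and $P[z_2]=-F$ in $B_2$ with zero boundary values. For small $\eta_0$ we may apply (F2) with $\nu=\nu_0$ and with $\nu=2-\gamma$. By (4.1) we get, on $\bar B_1$,
$$[z_1]_\beta\le N\eta_0,\qquad\sup|z_1|\le Nm,\qquad\sup|z_2|+[z_2]_\beta\le N\langle F\rangle_{\nu_0}.$$
These constants are independent of $\eta_0$. Fix $\eta_0$ so that $[z_1]_\beta\le1/16$. Then $V=U+z_1$ satisfies $P[V]\le0$ and $\sup_{B_1}|V|\le Nm$. Moreover,
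$$V(x)-V(x')\ge\tfrac1{16}|x-x'|^\beta\quad\text{if }x\in Z,\ \ x,x'\in\bar B_1,\ \ |x-x'|=4\rho(x).\tag{4.2}$$

*Step 3: comparison.* Take $T>16([v]_\beta+[z_2]_\beta)$ and put $\Phi=u+v-z_2-TV$. Then $L\Phi\ge0$ in $D\setminus Z$. By Aleksandrov's maximum principle, $\Phi$ attains its maximum over $\bar D$ at a point $x\in\partial D\cup(D\cap Z)$.

Suppose $x\in D\cap Z$, and let $\rho=\rho(x)$. Since $Lu\ge0$ in $D\cap B_{4\rho}(x)$, there is a boundary point $x'$ of this set with $u(x')\ge u(x)$. If $|x'-x|=4\rho$, then (4.2) gives $\Phi(x')>\Phi(x)$, which is impossible. So $x'\in\partial D$. Since $\rho^\beta\le\rho^s\le m$,
$$(u+v)(x)\le\sup_{\partial D}(u+v)+4m[v]_\beta .$$
This also holds if $x\in\partial D$. Finally, $\Phi\le\Phi(x)$ gives
$$\sup_D(u+v)\le(u+v)(x)+2\sup|z_2|+NTm.$$
Let $T$ decrease to $16([v]_\beta+[z_2]_\beta)$. ∎

## 5. Escape probabilities

In Sections 5 and 6, $L$ is a *smooth admissible* operator. This means that $a,b$ are smooth with bounded derivatives and that (H) holds with bounded Lipschitz $\mathfrak b,\mathfrak c$. No constant depends on this smoothness. Each statement holds once $\varepsilon$ is small enough, and only finitely many restrictions on $\varepsilon$ are imposed.

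Let $X$ be the diffusion generated by $L$, and let $\tau_D$ be its exit time from $D$. Suppose $D$ is bounded and satisfies the exterior sphere condition, $f$ is bounded, and $\varphi$ is continuous. Then
$$u(x)=\mathbb E_x\Big[\int_0^{\tau_D}f(X_t)dt+\varphi(X_{\tau_D})\Big]$$
is the solution in $W^{2,d}_{\rm loc}(D)\cap C(\bar D)$ of $Lu=-f$, $u|_{\partial D}=\varphi$ (see [8, Theorem 9.30]).

Call $B_\rho(x)$ *$c$-steerable* if
$$\mathbb P_x\big(|X_{\tau_{B_\rho(x)}}-y|\le\rho/4\big)\ge c\quad\text{for every }y\in\partial B_\rho(x).$$

Steerable balls let the process follow a curve. Suppose all balls of radius $\delta$ centred within $2\delta$ of a curve of length $l$ are $c$-steerable. Start $X$ at one end. With probability at least $c^{\lceil4l/\delta\rceil}$, it comes within $2\delta$ of the other end while staying within $3\delta$ of the curve. To see this, mark points $y_j$ along the curve at spacing at most $\delta/4$. From a position within $2\delta$ of $y_j$, aim in the direction of $y_{j+1}$. A successful step ends within $3\delta/2$ of $y_{j+1}$.

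**Lemma 5.1.** *There is $c>0$ such that every ball is $c$-steerable.*

*Proof.* By rescaling, consider $B_1$ and a target $e\in\partial B_1$.

First suppose $\|\mathfrak b\|_{L^q(B_1)}\le\eta\le\eta_0$. Take a smooth $\varphi$ with $0\le\varphi\le1$ and $\varphi(e)=1$, supported in $B_{1/4}(e)$. Solve $\mathcal M^-(D^2v)=0$ in $B_1$ with boundary values $\varphi$. Then $|Dv|\le N$ and $v(0)>0$, uniformly in $e$ by rotation invariance. Apply Lemma 4.1 with
$$u=-\mathbb E_\cdot\varphi(X_{\tau_{B_1}}),\qquad g=\mathfrak c1_{B_1},\qquad h=\mathfrak b1_{B_1},\qquad F=N|b|1_{B_1}.$$
It gives $\mathbb E_0\varphi(X_{\tau_{B_1}})\ge v(0)-N(\eta+\varepsilon)$. So there are fixed $\eta,c_0>0$ such that $B_\delta(y)$ is $c_0$-steerable whenever $y\notin I_\delta(\eta)$.

In general, (2.6) covers $I_\delta(\eta)$ by $N_0\ge1$ balls of radius $2\delta$, with $N_0$ independent of $\delta$. Take $\delta=1/(200N_0)$ and a unit vector $e'\perp e$. Some sphere $\partial B_t$ with $t\in(1/4,1/2)$, and some line $t'e'+\mathbb Re$ with $t'\in(0,1/10)$, miss all the concentric balls of radius $5\delta$. Indeed, the excluded parameters have measure at most $10N_0\delta=1/20$ in each case.

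The process first hits this sphere. From there let it follow a great arc to the ray $\{t'e'+re:r>0\}$, and then follow the ray to $r=2$. This curve has length at most $4$. With probability bounded below, $X$ follows it and so leaves $B_1$ within $1/4$ of $e$. ∎

We record two consequences. First, following curves with $\delta=1/4$ gives
$$\mathbb P_x\big(X\text{ reaches }\{y\cdot\theta\ge4\}\text{ before }\bar B_1\big)\ge c\qquad(|x|=2,\ |\theta|=1).\tag{5.1}$$
Second, let $T_0=0$ and $T_{i+1}=\inf\{t>T_i:|X_t-X_{T_i}|=\delta\}$. Any $\lceil3R/\delta\rceil$ consecutive successful steps in one direction lead out of $B_R$. Hence
$$\sum_i\mathbb P_x(T_i<\tau_{B_R})\le N(R/\delta).\tag{5.2}$$

For $R\ge2\rho$ define
$$\pi(\rho,R)=\inf_{|x|=2\rho}\mathbb P_x\big(X\text{ reaches }\partial B_R\text{ before }\bar B_\rho\big).$$
The strong Markov property gives $\pi(\rho,R)\ge\pi(\rho,2\rho')\pi(\rho',R)$ for $\rho\le\rho'\le R/2$. With (5.1) this yields the crude bound
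$$\pi(\rho,2Q\rho)\ge Q^{-N_1}\qquad(Q\ge2).\tag{5.3}$$

**Lemma 5.2.** *For each $\chi>(1-\alpha)_+$ there is $c_2>0$ with the following property. Given $R\ge4$ and $\ell\ge0$, there are $M\ge1$ and $\varepsilon>0$ such that, if $\mathfrak b\wedge M$ satisfies (3.1), then*
$$\pi(1,R)\ge c_2e^{-A\kappa^d\ell}R^{-\chi}.$$

*Proof.* Let $D=\{1<|x|<R\}$ and $1/t=\nu_0/d-1/q$. Then $d/(1-\beta)<t<\infty$. Fix a small $\epsilon_1=\epsilon_1(R)$ for which (2.2) holds.

Suppose that levels $1\le m<m'\le M$ satisfy the *gap condition*
$$\|(\mathfrak b\wedge m'-m)_+\|_{L^d(D)}\le\epsilon_1.\tag{5.4}$$
Let $v$ solve $\mathcal M^-(D^2v)=(\mathfrak b\wedge m')|Dv|$ in $D$, with $v=0$ on $\partial B_1$ and $v=1$ on $\partial B_R$. By (F1) and (2.2) applied to $-v$, we have $v\in C^2(D)$ and $\|Dv\|_t+[v]_\beta\le N(R,m)$.

For $x\in D$ let $D'=D\cap B_\delta(x)$, and put
$$g=(\mathfrak b\wedge m'+\mathfrak c)1_{D'},\qquad h=(\mathfrak b-m')_+1_{D'},\qquad F=(h+\mathfrak c)|Dv|1_{D'}.$$
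Then $Lv\ge-F$ in $D'$. If $\epsilon_1$, $\varepsilon$ and $\delta=\delta(m)$ are small, then $\langle g\rangle_1\le N(m\delta+\epsilon_1)+\varepsilon\le\eta_0$. The required smallness of $\epsilon_1$ does not depend on $m$. By (2.4) and Hölder's inequality,
$$\|h\|_q\le N(m')^{-s/q},\qquad\langle F\rangle_{\nu_0}\le N(R,m)\big((m')^{-s/q}+\varepsilon\big).$$

For $m'$ large in terms of $m$, apply Lemma 4.1, rescaled to $B_\delta(x)$, with $u=-\mathbb E_\cdot v(X_{\tau_{D'}})$. It gives
$$v(x)\le\mathbb E_xv(X_{\tau_{D'}})+N(R,m)\big((m')^{-s/q}+\varepsilon\big).$$
Iterating and using (5.2), we get
$$v(x)\le\mathbb P_x(|X_{\tau_D}|=R)+N(R,m)\big((m')^{-s/q}+\varepsilon\big).$$
Choose $m'=m'(m)$ and $\varepsilon(m)$, also depending on $R$ and $\ell$, so that the last term is at most $\frac12c_1e^{-A\kappa^d\ell}R^{-\chi}$. Lemma 3.1 and (5.1) then give the assertion, with $c_2$ independent of $R,\ell,m$.

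It remains to find a gap. Let $m_0=1$ and $m_{i+1}=m'(m_i)$. Fix an integer $J>\sigma\kappa^d(\log R+\ell)/\epsilon_1^d$, and put $M=m_J$ and $\varepsilon=\min_{i<J}\varepsilon(m_i)$. Since
$$\sum_{i<J}(\mathfrak b\wedge m_{i+1}-m_i)_+^d\le(\mathfrak b\wedge M)^d,$$
some pair $(m_i,m_{i+1})$ satisfies (5.4). ∎

**Proposition 5.3.** *For each $\chi>(1-\alpha)_+$ and small enough $\varepsilon$, we have $\pi(\rho,R)\ge c(\rho/R)^\chi$ for all $R\ge2\rho$.*

*Proof.* Take $\rho=1$ and write $S=\sigma\kappa^d$. Fix $\chi_0\in((1-\alpha)_+,\chi)$, a small $\zeta>0$, and $J=\lceil\zeta^{-2}\rceil$. We use Lemma 5.2 with the exponent $\chi_0$.

Put $K_0=1$. Given $K_j$, choose $Q_j\ge2$ so large that
$$S\log K_j+H+\omega\le S\zeta\log Q_j,\qquad c_22^{-\chi_0}\ge Q_j^{-\zeta}.$$
Let $M_j,\varepsilon_j$ be given by Lemma 5.2 for the radius $2Q_j$ and $\ell=2\zeta\log Q_j$. Put $K_{j+1}=\max\{K_j,2Q_jM_j\}$. We require $\varepsilon\le\min_{j<J}\varepsilon_j$. Define
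$$\Delta_j(x)=\Big(\mathfrak b\wedge\frac{K_{j+1}}{|x|}\Big)^d-\Big(\mathfrak b\wedge\frac{K_j}{|x|}\Big)^d\ge0 .$$

By (5.3) we may assume that $R$ is large. Then (2.5) gives
$$\sum_{j<J}\int_{1<|x|<R}\Delta_j\le\int_{B_R}(\mathfrak b\wedge K_J)^d\le2S\log R.$$
Fix $j$ whose term is at most $2S\zeta^2\log R$, and write $Q=Q_j$.

Let $n$ be the largest integer with $2Q^n\le R$. The annuli $D_i=\{Q^i<|x|<2Q^{i+1}\}$, $0\le i<n$, overlap at most twice. So all but at most $4\zeta\log R/\log Q$ of them satisfy
$$\int_{D_i}\Delta_j\le S\zeta\log Q .$$
Rescale such an annulus to $\{1<|x|<2Q\}$. There $(\mathfrak b\wedge M_j)^d\le(\mathfrak b\wedge K_j)^d+\Delta_j$. By (2.5), $\mathfrak b\wedge M_j$ satisfies (3.1) with $\ell=2\zeta\log Q$. Lemma 5.2 gives
$$\pi(Q^i,2Q^{i+1})\ge Q^{-\chi_0-(1+2A\kappa^d)\zeta}.$$
Use (5.3) for the other annuli and for $i=n$. Then
$$\pi(1,R)\ge\prod_{i=0}^n\pi(Q^i,2Q^{i+1})\ge Q^{-N_1}R^{-\chi_0-(1+2A\kappa^d+4N_1)\zeta}.$$
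This proves the claim when $\zeta$ is small, since $Q\le\max_{j<J}Q_j$. ∎

## 6. Occupation estimates

Fix $p(\kappa)<p_1<p_2<p$ and put $\chi=2-d/p_2$. Then $\chi>(1-\alpha)_+$. Fix $0<\nu<\min\{\nu_0,d/p_2\}$. If $\kappa<\kappa_*$, we choose $p_2<d$ and $\nu>1$.

Write $G_Bf=\sup_x\mathbb E_x\int_0^{\tau_B}f(X_t)dt$. If $f\ge0$ vanishes outside $B_\rho(y)$ and $\rho\le1$, then
$$G_{B_1}f\le N\rho^{-\chi}G_{B_{2\rho}(y)}f.\tag{6.1}$$
Indeed, we may assume $B_1\subset B_3(y)$. By Proposition 5.3, the expected number of passages from $\bar B_\rho(y)$ to $\partial B_{2\rho}(y)$ before leaving $B_3(y)$ is at most $N\rho^{-\chi}$.

**Lemma 6.1.** *For every ball $B$ of radius $R$ and every $f\ge0$, we have $G_Bf\le NR^{2-\nu}\langle f\rangle_\nu$. In particular, $G_B1\le NR^2$.*

*Proof.* For the given $L$, let $K$ be the best constant over all balls with $R\le1$ and all bounded $f$. It is finite by the classical $W^{2,r}$ theory, since $q_0/\nu>d/2$. By rescaling, it suffices to prove
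$$G_{B_1}f\le(K/2+N)\langle f\rangle_\nu .\tag{6.2}$$

Let $\delta\le1/12$ and $\rho_j=2^{-j}\delta$. Put
$$\mathcal U=\bigcup_{j\ge0}\ \bigcup_{y\in I_{\rho_j}(\eta_0/2)}B_{4\rho_j}(y).$$
By (2.6), the $j$th set is covered by $N$ balls of radius $6\rho_j$. By (6.1),
$$G_{B_1}(f1_{\mathcal U})\le NK\sum_j\rho_j^{2-\nu-\chi}\langle f\rangle_\nu .$$
The exponent is positive, so we can fix $\delta$ to make this at most $\frac12K\langle f\rangle_\nu$.

Cover $B_1\setminus\mathcal U$ by $N$ balls $B_{\delta/2}(y)$ with $y\notin\mathcal U$. For each of them $y\notin I_\delta(\eta_0/2)$. So Lemma 4.1, rescaled, applies in $B'=B_\delta(y)$ with $g=\mathfrak c1_{B'}$ and $h=\mathfrak b1_{B'}$.

A heavy ball has radius $\rho\le\delta$, and its centre lies in $I_{\rho_j}(\eta_0/2)$ for the $j$ with $\rho\le\rho_j<2\rho$. Thus $\Omega\subset\mathcal U$. Take $v=0$ and $u=\mathbb E_\cdot\int_0^{\tau_{B'}}(f1_{\mathcal U^c})(X_t)dt$. The lemma gives $G_{B'}(f1_{\mathcal U^c})\le N\langle f\rangle_\nu$. Summing with (6.1) proves (6.2). ∎

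**Lemma 6.2.** *Let $\varepsilon\le\eta\le\eta_0$ and $\|\mathfrak b\|_{L^q(B_1)}\le\eta$. For Borel $\Gamma\subset B_1$ and $|x|\le1/2$,*
$$G_{B_1}1_\Gamma\le N\big(|\Gamma|^{1/p_1}+\eta^{\nu/d}\big),\qquad\mathbb E_x\tau_{B_1}\ge\frac3{8d\Lambda}-N\eta^{\nu/d}.$$

*Proof.* Write $\tau=\tau_{B_1}$. Suppose $\mathcal M^+(D^2v)=-f$ in $B_1$, where $|f|\le1$ and $|Dv|\le N$. Use Lemma 4.1 with $g=\mathfrak c1_{B_1}$ and $h=\mathfrak b1_{B_1}$, so that $|\Omega|\le N\eta$. The function
$$u=\mathbb E_\cdot\Big[\int_0^\tau(f1_{\Omega^c})(X_t)dt+v(X_\tau)\Big]$$
satisfies $Lu=0$ in $\Omega\cap B_1$ and $L(u-v)\ge-1_\Omega-N|b|$. Hence $u\le v+N\eta^{\nu/d}$. Lemma 6.1 gives $G_{B_1}1_\Omega\le N\eta^{\nu/d}$. Therefore, in $B_1$,
$$\mathbb E_\cdot\Big[\int_0^\tau f(X_t)dt+v(X_\tau)\Big]\le v+N\eta^{\nu/d}.$$

For the first claim take $f=1_\Gamma$ and $v=0$ on $\partial B_1$. Then $|Dv|\le N$ by (F1), and $v\le N|\Gamma|^{1/p_1}$ because $p_1>p_0$. For the second take $f=-1$ and $v=|x|^2/(2d\Lambda)$. ∎

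**Proposition 6.3.** *For every ball $B$ of radius $R$ and every $f\ge0$, we have $G_Bf\le NR^{2-d/p}\|f\|_p$.*

*Proof.* Let $\Psi(t)$ be the supremum of $G_{B_1}1_\Gamma$ over all smooth admissible operators and all $\Gamma\subset B_1$ with $|\Gamma|\le t$. It is bounded by Lemma 6.1. By rescaling and the layer-cake formula, it suffices to prove $\Psi(t)\le Nt^{1/p_2}$.

Fix a small $\zeta>0$. Choose $\eta$ so that $\eta^{\nu/d}\le\zeta^{1/p_1}$ and the lower bound in Lemma 6.2 is at least $1/(4d\Lambda)$. Let $O$ be the union of all open balls in which $\Gamma$ has density greater than $\zeta$. Then $|\Gamma\setminus O|=0$ and $|O|\le3^dt/\zeta$. Assume first that $3^dt/\zeta\le|B_{1/2}|$.

Take a Whitney family of balls $B_i=B_{\rho_i}(y_i)\subset O$. These have dyadic radii and bounded overlap, the concentric balls $\frac12B_i$ cover $O$, and a fixed dilate of each $B_i$ meets $O^c$. Hence $|\Gamma\cap B_i|\le N\zeta|B_i|$. Keep only the balls meeting $B_1$; they lie in $B_2$.

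Suppose $y_i\notin I_{\rho_i}(\eta)$. Consider the passages from the closure of $\frac12B_i$ to $\partial B_i$ that begin before $\tau_{B_1}$. By Lemma 6.2, each has conditional expected duration at least $c\rho_i^2$. Its conditional expected time in $\Gamma$ is at most $N\zeta^{1/p_1}\rho_i^2$. So
$$\mathbb E_x\int_0^{\tau_{B_1}}1_{\Gamma\cap\frac12B_i}(X_r)dr\le N\zeta^{1/p_1}\,\mathbb E_x\int_0^{\tau_{B_2}}1_{B_i}(X_r)dr.$$
By bounded overlap and rescaling, these balls contribute at most $N\zeta^{1/p_1}\Psi(|O|)$.

By (2.6) and bounded overlap, there are at most $N(\eta)$ other balls of each radius. By (6.1) and Lemma 6.1, each contributes at most $N\rho_i^{2-\chi}=N\rho_i^{d/p_2}$. Their total contribution is at most $N(\eta)|O|^{1/p_2}$. We obtain
$$\Psi(t)\le N_2\zeta^{1/p_1}\Psi(3^dt/\zeta)+N(\zeta)t^{1/p_2},$$
with $N_2$ independent of $\zeta$. Since $\Psi$ is bounded, this holds for all $t>0$ after increasing $N(\zeta)$.

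As $p_1<p_2$, we can choose $\zeta$ with $N_2\zeta^{1/p_1}(3^d/\zeta)^{1/p_2}\le1/2$. Then for every $t_0>0$ the finite number $\sup_{t\ge t_0}t^{-1/p_2}\Psi(t)$ is at most $2N(\zeta)$. ∎

## 7. Proofs of Theorems 1 and 2 and Corollary 3

We use Sections 5 and 6 with $H+1$ in place of $H$.

**Proof of Theorem 2(i).** For smooth admissible $L$ and smooth $u$, estimate (1.2) follows from Itô's formula and Proposition 6.3.

In general, by exhausting $D$ we may assume that $u$ is continuous and in $W^{2,p}$ near $\bar D$. Replace $b$ by $b1_{D\cap\{|b|\le n\}}$. This increases $(Lu)_-$ by at most $N|D^2u|1_{\{|b|>n\}}$, which tends to $0$ in $L^p(D)$. So we may assume that $b,\mathfrak b,\mathfrak c$ are bounded and compactly supported.

Now mollify $u$, and then $a,b,\mathfrak b,\mathfrak c$. Mollification does not increase $\langle\mathfrak c\rangle_1$. If $\tilde{\mathfrak b}$ is the mollified function, the left side of (1.3) changes by at most $\|\tilde{\mathfrak b}^d-\mathfrak b^d\|_1$, which tends to $0$. So eventually $\tilde{\mathfrak b}\in\mathcal B(\kappa,H+1)$, and we can pass to the limit. ∎

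The same mollification, with Lemma 6.1, gives
$$\sup_Bu\le\sup_{\partial B}u+NR^{2-\nu}\langle1_B(Lu)_-\rangle_\nu\tag{7.1}$$
for bounded $b$ satisfying (H) and $u\in\bigcap_rW^{2,r}(B)$. Here the errors tend to $0$ in $L^{d/\nu}$.

**Proof of Theorem 2(ii).** We prove more. Let $T$ be a finite stopping time, and let $\tau$ be the first time from $T$ on at which $X\notin B$. Then
$$\mathbb E\Big[\int_T^\tau f(X_t)dt\,\Big|\,\mathcal F_T\Big]\le N\min\big\{R^{2-d/p}\|f\|_p,\ R^{2-\nu}\langle f1_B\rangle_\nu\big\}.\tag{7.2}$$

We may take $f$ bounded. Let $v_n$ solve $\mathcal M^+(D^2v_n)+(g\wedge n)|Dv_n|=-f$ in $B$ with zero boundary values. This is a linear equation whose drift is bounded and satisfies (H). So $v_n\ge0$, and by part (i) and (7.1), $v_n$ is bounded by the right side of (7.2). Since $g\in L^d$, (2.2) bounds $Dv_n$ in every $L^t(B)$, $t<\infty$, uniformly in $n$.

By [13, Theorems 1.3 and 1.5], there is $r<d$, depending on $\|g\|_d$, with two properties. Itô's formula holds along $X$ for $W^{2,r}$ functions, and $\mathbb E\int_0^S|\phi(X_t)|dt\le N'\|\phi\|_r$ for each finite $S$, with $N'$ independent of $\phi$.

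Apply Itô's formula to $v_n$ between $T\wedge S$ and $\tau\wedge S$. This gives (7.2) on that interval, up to an error whose expectation is at most
$$N'\|(g-n)_+\|_d\,\|Dv_n\|_{L^{rd/(d-r)}(B)}.$$
Let $n\to\infty$ and then $S\to\infty$. ∎

**Global estimates and Corollary 3.** Let $\kappa<\kappa_*$, so that $\nu>1$. Let $X$ be dominated by $g\in L^d$, where $g1_B$ satisfies (H) for all balls of radius $\rho_0$. Define the times $T_i$ as in (5.2), with $\delta=\rho_0/2$.

The ball $B_\delta(X_{T_i})$ lies in one of countably many balls $B$ of radius $\rho_0$, which we choose $\mathcal F_{T_i}$-measurably. By (2.4), $\langle g^\nu1_B\rangle_\nu=\langle g1_B\rangle_1^\nu\le N$. So (7.2) gives
$$\mathbb E\Big[\int_{T_i}^{T_{i+1}}f(X_t)dt\,\Big|\,\mathcal F_{T_i}\Big]\le N\|f\|_p,\qquad\mathbb E\Big[\int_{T_i}^{T_{i+1}}g^\nu(X_t)dt\,\Big|\,\mathcal F_{T_i}\Big]\le N.$$
Estimate the martingale and drift parts of $X_{T_{i+1}\wedge(T_i+t_0)}-X_{T_i}$ separately, using Hölder's inequality for the drift. For a small fixed $t_0$ this gives
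$$\mathbb P(T_{i+1}-T_i\le t_0\mid\mathcal F_{T_i})\le N\big(t_0^{1/2}+t_0^{1-1/\nu}\big)\le\tfrac12 .$$
Hence $\mathbb Ee^{-T_i}$ decays geometrically. Also $|X_t-x|\le(i+1)\delta$ on $[T_i,T_{i+1}]$. Summing over $i$, we get for small $c>0$
$$\mathbb E\int_0^\infty e^{-t+c|X_t-x|}f(X_t)dt\le N\|f\|_p,\qquad\mathbb E\int_0^\infty e^{-t}g^\nu(X_t)dt\le N.\tag{7.3}$$
Corollary 3 follows by rescaling, since $g\in\mathcal B(0,\|g\|_d^d)$ and $p(0)=p_0$. ∎

**Proof of Theorem 1(ii).** The martingale parts of $X^k$ have bounded diffusion matrices. The derivatives of the drift parts are bounded in probability in $L^\nu(0,T)$, with $\nu>1$. So the laws are tight. By Skorokhod's representation we may assume that $X^k\to X$ locally uniformly a.s. along a subsequence.

The first bound in (1.4) passes to $X$ for continuous compactly supported $f$, and hence for all Borel $f\ge0$. Approximating $\phi$ by such continuous functions, we obtain
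$$\phi_k\to\phi\text{ in }L^p\ \Longrightarrow\ \mathbb E\int_0^\infty e^{-t}|\phi_k(X^k_t)-\phi(X_t)|dt\to0.\tag{7.4}$$
Taking $\phi_k=(|b_k|\wedge m)^\nu1_{B_m}$ and letting $m\to\infty$ gives the second bound in (1.4) for $X$.

Let $\varphi\in C_c^\infty$. Apply (7.4) to $L_k\varphi$ with $b_k$ replaced by $b_k\min\{1,m/|b_k|\}$. By (1.4), this truncation causes an error of at most $N(\varphi)m^{1-\nu}$, uniformly in $k$ and in the limit. Hence
$$\int_0^tL_k\varphi(X_r^k)dr\to\int_0^tL\varphi(X_r)dr\quad\text{in }L^1(\mathbb P).$$
So $X$ solves the martingale problem for $L$, and its drift is integrable. It is therefore a weak solution of (1.1). ∎

**Proof of Theorem 1(i).** If $b\in L^d$, then (7.3) applies to every solution. In general let $b_k=b1_{B_k\cap\{|b|\le k\}}$. The equation with coefficients $(a,b_k)$ has a weak solution by [12, Theorem 2.6.1]. These solutions satisfy (1.4) uniformly by (7.3). Apply part (ii). ∎

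## 8. Proof of Theorem 4

For (iii), take $a=\lambda I$, $b=-d\lambda x/|x|^2$ and $u=1-|x|^2$. Then $Lu=0$ a.e. in $B_1$, $u=0$ on $\partial B_1$, and $u(0)=1$.

**The example for (i) and (ii).** Fix $0\le\kappa<d\lambda$ and a number $\vartheta$ attaining the minimum that defines $\alpha=\alpha(\kappa)$. Let $\xi(r)=1/\lambda$ if the fractional part of $1/r$ is less than $\vartheta$, and $\xi(r)=1/\Lambda$ otherwise.

For a function $F$ put $\bar F=\vartheta F(1/\lambda)+(1-\vartheta)F(1/\Lambda)$. Substituting $1/\rho$ for $\rho$ and integrating by parts gives
$$\int_r^1F(\xi(\rho))\frac{d\rho}\rho=\bar F\log\frac1r+O(1)\quad(r\le1),\qquad\int_{B_r}F(\xi(|x|))dx=\omega\bar Fr^d+O(r^{d+1})\quad(r>0).\tag{8.1}$$

Let $k(\xi)=\kappa(\xi/\mathsf m_{d'}(\vartheta))^{1/(d-1)}$. Then $\overline{k^d}=\kappa^d$ and $\overline{\xi k}=\kappa\mathsf m_{d'}(\vartheta)$. By (8.1), applied to each value of $\xi$, there is $N_3>0$ with
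$$\big|\{x:k(\xi(|x|))/|x|>t\}\big|\le\omega\kappa^dt^{-d}(1+N_3/t)\qquad(t>0).$$
With $r=|x|$ and $e=x/r$, define
$$a=\xi(r)^{-1}e\otimes e+\lambda(I-e\otimes e),\qquad b=-\Big(\frac{k(\xi(r))}r-N_3\Big)_+e,$$
and set $a(0)=\lambda I$, $b(0)=0$. Then
$$|\{|b|>t\}|\le\omega\kappa^d(t+N_3)^{-d}(1+N_3/t)\le\omega\kappa^dt^{-d},$$
so $\|b\|_{d,\infty}\le\kappa$.

On radial functions,
$$L\psi=\frac{(y\psi')'}{\xi y},\qquad\text{where}\quad\frac{y'}y=\xi\Big(\frac{(d-1)\lambda}r-|b|\Big),\quad y(1)=1.$$
By (8.1), $y(r)$ is comparable to $r^\alpha$ on $(0,1]$.

**Proof of (ii).** For $p<p_0$ the estimate already fails with $b=0$. For the other restriction, let $f\ge0$ be bounded, radial, and compactly supported in $B_{1/2}\setminus\{0\}$. The function
$$u(x)=\int_{|x|}^1\frac1{y(t)}\int_0^t\xi yf\,d\rho\,dt$$
is $C^{1,1}$, vanishes on $\partial B_1$, and solves $Lu=-f$. It satisfies $u(0)\ge c\int f|x|^{1+\alpha-d}dx$. So (1.2) would force $|x|^{1+\alpha-d}\in L^{p/(p-1)}(B_{1/2})$. This is false for $p<d/(1+\alpha)$. When $\kappa=0$ the example has no drift, which shows $p(0)=p_0$.

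**Proof of (i).** Take $\kappa=\kappa_*$. Then $\alpha=0$, so $y$ is bounded above and below on $(0,1]$. Suppose $X$ is a weak solution starting at $0$. By the occupation times formula for $X^1$ and for $|X|^2$, it spends zero time at the origin and on each sphere centred there. Let
$$\tau=\tau_{B_1}\wedge\inf\Big\{t:\int_0^t|b(X_r)|dr\ge1\Big\}.$$
Then $\tau>0$ a.s.

Define $\psi_\delta$ by $\psi_\delta(0)=0$ and
$$\psi_\delta'(r)=\frac r{\delta y(\delta)}\ \text{ on }[0,\delta],\qquad\psi_\delta'(r)=\frac1{y(r)}\ \text{ on }[\delta,1].$$
Then $\psi_\delta(|x|)$ is a $C^1$, piecewise $C^2$ function of $|x|^2$, so the Itô–Tanaka formula applies. We have $L\psi_\delta=0$ for $r>\delta$, off finitely many spheres. Since $|b|$ is comparable to $1/r$ near the origin, for small $\delta$ we have $|L\psi_\delta|\le N/\delta\le N|b|$ on $0<r<\delta$. By dominated convergence,
$$\mathbb E\psi_\delta(|X_{t\wedge\tau}|)\le N\,\mathbb E\int_0^\tau|b(X_r)|1_{\{0<|X_r|<\delta\}}dr\to0\qquad(\delta\to0).$$
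On the other hand, $\psi_\delta(r)\ge c(r-\delta)_+$. Hence $X=0$ on $[0,\tau]$ a.s. This contradicts the fact that $X$ spends zero time at the origin. ∎
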